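# Semiparametric Inference from Prior Mass Alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a semiparametric Bernstein–von Mises theorem in which a log-concave prior is only required to put enough mass on two small balls, placed on either side of the truth in the least favourable direction. No change-of-measure, sieve or entropy condition is needed. The theorem covers standard, fractional and Gibbs posteriors, and the model may be nonlinear, nonsmooth or misspecified. It follows from a theorem for arbitrary priors, in which the usual condition on integrated likelihoods is replaced by an inequality between prior probabilities. In Gaussian white noise, the two-ball condition is also necessary for the Bernstein–von Mises theorem to hold uniformly. The same condition gives a sharp bound on the bias of the posterior mean, and so governs how fast the fractional exponent may vanish in shift-and-rescale confidence intervals.

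## 1. Introduction

This paper concerns the distribution that a nonparametric posterior induces on a real functional $\psi(\eta)$. Given data $Y=Y^n$, a criterion $\ell_n(\eta)$, a prior $\Pi=\Pi_n$ and an exponent $\alpha_n>0$, set
$$\Pi_{\alpha_n}(A\,|\,Y)=\frac{\int_A e^{\alpha_n\ell_n(\eta)}d\Pi(\eta)}{\int e^{\alpha_n\ell_n(\eta)}d\Pi(\eta)}.\tag{1}$$
If $\ell_n$ is a log-likelihood, this is the standard posterior for $\alpha_n=1$ and a fractional posterior for $\alpha_n<1$. For other criteria it is a Gibbs posterior. Write $m=n\alpha_n$. A semiparametric Bernstein–von Mises (BvM) theorem says that under (1), $\psi(\eta)$ is approximately $\mathcal N(\hat\psi,V/m)$, where in a well-specified model $\hat\psi$ is efficient and $V$ is the information bound.

The standard route to such theorems is due to Rivoirard and Rousseau (2012), Castillo (2012) and Castillo and Rousseau (2015). It was extended to fractional posteriors by L'Huillier, Travis, Castillo and Ray (2023). Its central hypothesis is the *change-of-measure condition*
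$$\frac{\int_{A_n}e^{\alpha_n\ell_n(\eta-ta/\sqrt m)}d\Pi(\eta)}{\int e^{\alpha_n\ell_n(\eta)}d\Pi(\eta)}=1+o_P(1),\tag{2}$$
where $a$ is the least favourable direction and $A_n$ carries most of the posterior. This condition mixes prior, model and data, and must hold with vanishing relative error.

Condition (2) has been checked one family at a time, from an explicit formula for the transformed prior. Examples are Gaussian processes (Castillo, 2012; L'Huillier et al., 2023; Magra et al., 2026), series with independent coefficients (Castillo and Nickl, 2014; Nickl, 2020) and Dirichlet priors (Castillo and Rousseau, 2015; Franssen et al., 2024). Rosa (2026) replaces (2) by a differential condition, for priors with a continuously differentiable density in finite, growing dimension.

Contraction rates need much less. For a fractional posterior it suffices to bound the prior mass of one ball from below, up to a constant in the exponent (Zhang, 2006). We show that for log-concave priors, bounds of this crude kind also give the BvM theorem.

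For intuition, consider a normal mean with true value $\theta_0$ and prior density $e^{-v}$, with $v$ convex. If $v$ varies by at most $N$ on $[\theta_0-\delta,\theta_0+\delta]$, then $|v(\theta_0+u)-v(\theta_0)|\le N|u|/\delta$ for $|u|\le\delta$. So the prior is flat at scale $1/\sqrt m$ once $N\ll\sqrt m\,\delta$. In infinite dimensions there is no density, and we use instead the *two-ball condition*
$$\Pi(\|\eta-\eta_0-\delta_na\|\le\varepsilon_n)\ge e^{-m\varepsilon_n^2},\qquad \Pi(\|\eta-\eta_0+\delta_na\|\le\varepsilon_n)\ge e^{-m\varepsilon_n^2}.\tag{PM}$$
For log-concave priors, and under regularity conditions on the model, our results can be summarized as follows.

1. The BvM theorem holds if (PM) holds with $\sqrt m\,\varepsilon_n^2/\delta_n\to0$. The criterion need not be concave or well specified, and $\alpha_n$ may be any bounded sequence with $m\to\infty$.
2. In Gaussian white noise this condition is necessary and sufficient for a uniform BvM theorem.
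3. The prior moves the posterior mean by at most a multiple of $\varepsilon_n^2/\delta_n$, and this order is attained.

L'Huillier et al. (2023) leave aside misspecification, Gibbs posteriors and exponents above one. They also leave open when their rescaled credible intervals remain valid as $\alpha_n\to0$, except in conjugate examples. Items 1 and 3 address these questions. For related BvM theorems in fixed dimension, see Kleijn and van der Vaart (2012), Miller (2021) and Brunel (2026).

The main idea is to avoid translating the prior exactly. The Brunn–Minkowski inequality of the prior is the hypothesis of Strassen's (1965) coupling theorem. We therefore obtain a coupling that moves a prior draw by *approximately* $-ta/\sqrt m$ and inflates prior probabilities by at most $1+o(1)$. In finite dimensions, the displacement interpolation of McCann (1997) provides such a map. The coupling does not depend on the data, so the likelihood only has to be compared at fixed pairs of points. When the log-likelihood is concave, the Prékopa–Leindler inequality gives a shorter argument.

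**Outline.** Section 2 gives the BvM theorems, the converse and examples. Section 3 treats confidence intervals. Section 4 supplies the contraction results that we need. Proofs are in the appendices.

**Framework and notation.** The prior is a Borel probability measure on a separable Banach space $\mathbb B$. It is *log-concave* if
$$\Pi((1-\lambda)A+\lambda A')\ge\Pi(A)^{1-\lambda}\Pi(A')^\lambda\tag{3}$$
for all compact $A,A'$ and $0<\lambda<1$, and hence for all Borel sets by inner regularity. Gaussian measures are log-concave, as are convergent series with independent log-concave coefficients (Borell, 1974). The class is stable under continuous affine maps, convex penalties and conditioning on convex sets.

We write $P_0,E_0$ for the law of the data and its expectation. Throughout, $\alpha_n\le\bar\alpha$ for a fixed $\bar\alpha$, $m=n\alpha_n\to\infty$, and $N=m\varepsilon_n^2$. All processes are jointly measurable, and the denominator of (1) is assumed finite almost surely. We say that *the BvM theorem holds* if the law of $\sqrt m(\psi(\eta)-\hat\psi)$ under (1) converges weakly in $P_0$-probability to $\mathcal N(0,V)$.

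## 2. Semiparametric Bernstein–von Mises Theorems

### 2.1 A generic setting

Let $\Theta\subset\mathbb B$ be closed and convex, with $\eta_0\in\Theta$ and $\Pi(\Theta)=1$. Let $\|\cdot\|$ be a continuous Hilbert seminorm on $\mathbb B$. Let $|\cdot|_*$ be a continuous seminorm, possibly zero, for which $\Theta$ has finite diameter $d_*$. Put
$$c_0=(1+2\bar\alpha)(1+d_*),\qquad B(r)=\{\eta\in\Theta:\|\eta-\eta_0\|\le r\},\qquad R(\eta)=\tfrac1nE_0[\ell_n(\eta_0)-\ell_n(\eta)].$$

**Assumption 2.1.** Whenever $\eta,\eta+h\in\Theta$, almost surely
$$\ell_n(\eta+h)-\ell_n(\eta)=\int_0^1\big(W_{\eta+sh}h-n\dot R_{\eta+sh}h\big)\,ds,$$
where $\dot R_\eta$ is a deterministic linear form, and $W_\eta h$ is a centred random variable depending linearly on $h$. There are $a\in\mathbb B$, $\kappa\in(0,1]$, $K\ge1$ and a linear form $\dot\psi$, none depending on $n$, such that the following hold for all $\eta\in\Theta$ and $h\in\mathbb B$.

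*(A1) Risk.* $|\dot R_\eta h|\le K\|\eta-\eta_0\|\|h\|$ and $R(\eta)\ge\|\eta-\eta_0\|^2/K$.

*(A2) Noise.* For $|h|_*\le c_0$ and $|v|\le c_0$,
$$E_0e^{W_\eta h}\le e^{Kn\|h\|^2},\qquad E_0e^{v(W_\eta a-W_{\eta_0}a)}\le e^{Knv^2\|\eta-\eta_0\|^{2\kappa}}.$$

*(A3) Functional.* $|\dot\psi h|\le K\|h\|$, $\dot\psi a>0$, and
$$|\psi(\eta)-\psi(\eta_0)-\dot\psi(\eta-\eta_0)|+|\dot R_\eta a-\dot\psi(\eta-\eta_0)|\le K\|\eta-\eta_0\|^{1+\kappa}.$$

We then set
$$\hat\psi=\psi(\eta_0)+W_{\eta_0}a/n,\qquad V=\dot\psi a.$$

*Interpretation of Assumption 2.1.* The point $\eta_0$ minimizes the risk, and $a$ represents $\dot\psi$ with respect to the Hessian of the risk. In a well-specified model that Hessian is the Fisher information, so $a$ is the least favourable direction. All the bounds concern a single $\eta$, and no supremum of a stochastic process has to be controlled. If $\Pi$ is not carried by $\Theta$ but the posterior mass of $\Theta$ tends to one, the results apply to $\Pi(\cdot\,|\,\Theta)$.

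**Model (R) (regression with a general loss).** Let $(X_i,Y_i)$ be i.i.d. with $X_i\in[0,1]$, and let $\ell_n(\eta)=-\sum_i\varrho(Y_i,\eta(X_i))$. Take $\Theta=\{\eta\in C[0,1]:\|\eta\|_\infty\le r_0\}$, $|\cdot|_*=\|\cdot\|_\infty$, and let $\|\cdot\|$ be the $L^2(P_X)$ norm. Let $\varrho(y,\cdot)$ be absolutely continuous on $[-r_0,r_0]$ with uniformly bounded derivative $\varrho'$, and put $q(x,u)=E_0[\varrho'(Y_1,u)|X_1=x]$. Suppose that, uniformly in $x$ and in $|u|,|v|\le r_0$:

- $q(x,\eta_0(x))=0$ and $\int_{\eta_0(x)}^uq(x,w)\,dw\gtrsim(u-\eta_0(x))^2$;
- $\partial_uq$ is bounded and Lipschitz in $u$;
- $E_0[(\varrho'(Y_1,u)-\varrho'(Y_1,v))^2|X_1=x]\lesssim|u-v|^{2\kappa}$.

Let $\psi(\eta)=\int g\eta\,dP_X$, where $a=g/\partial_uq(\cdot,\eta_0(\cdot))$ is continuous and $\|a\|>0$. Then Assumption 2.1 holds. Indeed $\dot R_\eta h=\int q(x,\eta(x))h(x)\,dP_X$, which gives (A1) and (A3). Condition (A2) follows from $Ee^\xi\le\exp(e^{\|\xi\|_\infty}E\xi^2)$ for bounded centred $\xi$.

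This covers regression with Student errors, whose log-likelihood is not concave, with $\kappa=1$. It also covers quantile regression, with $\kappa=1/2$, when the conditional density is bounded, Lipschitz and bounded away from zero on $[-r_0,r_0]$.

**Model (I) (nonlinear inverse problem).** Observe $dY=\mathcal G(\eta_0)dt+n^{-1/2}d\mathbb W$, with $\mathbb W$ a Brownian motion and $\mathcal G:\Theta\to L^2[0,1]$ continuously differentiable. For the log-likelihood,
$$W_\eta h=\sqrt n\int\mathcal G'_\eta h\,d\mathbb W,\qquad \dot R_\eta h=\langle\mathcal G(\eta)-\mathcal G(\eta_0),\mathcal G'_\eta h\rangle_2.$$
Take $|\cdot|_*=0$ and $\psi(\eta)=\langle\mathcal G'_{\eta_0}a,\mathcal G'_{\eta_0}\eta\rangle_2$ with $\mathcal G'_{\eta_0}a\ne0$. By Cauchy–Schwarz, Assumption 2.1 holds if
$$\|\mathcal G'_\eta h\|_2\lesssim\|h\|,\qquad \|\mathcal G(\eta)-\mathcal G(\eta_0)\|_2\gtrsim\|\eta-\eta_0\|,\qquad \|(\mathcal G'_\eta-\mathcal G'_{\eta_0})a\|_2\lesssim\|\eta-\eta_0\|^\kappa,$$
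and the linearization error of $\mathcal G$ at $\eta_0$ is $O(\|\eta-\eta_0\|^{1+\kappa})$.

### 2.2 General BvM theorems

The first theorem allows any prior. Let $\mathcal H_n=\{h\in\mathbb B:\|h\|\le\varepsilon_n,\ |h|_*\le1\}$.

**Theorem 2.2 (arbitrary priors).** *Let Assumption 2.1 hold, with $N\to\infty$ and $\sqrt m\,\varepsilon_n^{1+\kappa}\to0$. Suppose that $\Pi(B(\varepsilon_n))\ge e^{-N}$, and that $\Pi_{\alpha_n}(B(M\varepsilon_n)|Y)\to1$ in probability for some $M$. Suppose that for all $t\ne0$ and $D>0$ there are $\lambda_n>0$ with $\lambda_nN\to0$ such that, for large $n$ and all compact $A\subset B(M\varepsilon_n)$,*
$$\Pi\big(A-ta/\sqrt m+\lambda_n\mathcal H_n\big)\ge e^{-\lambda_nN}\,\Pi(A)-e^{-DN}.\tag{S}$$
*Then the BvM theorem holds.*

Unlike (2), condition (S) involves neither the data nor the likelihood, and it is linear in $\Pi$. The enlargement by $\lambda_n\mathcal H_n$ means that no density or quasi-invariance is required. It also allows (S) to be read off from (3), which gives our main result.

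**Theorem 2.3 (log-concave priors).** *Let Assumption 2.1 hold and let $\Pi$ be log-concave. Suppose that (PM) holds with $0<\delta_n\le1$, $N\to\infty$ and*
$$\sqrt m\,\big(\varepsilon_n^2/\delta_n+\varepsilon_n^{1+\kappa}\big)\to0.\tag{4}$$
*Then the BvM theorem holds.*

Prior mass bounds are usually proved for all centres in a smoothness class. If that class contains $\eta_0\pm\delta a$ for a fixed $\delta>0$, and $\kappa=1$, then any such bound with $\varepsilon_n=o(m^{-1/4})$ yields a BvM theorem. Letting $\delta_n\to0$ accommodates rougher directions $a$.

Some structure beyond (PM) is needed. For a normal mean with $\theta_0=0$, the uniform prior on $m^{-1/2}\mathbb Z\cap[-2,2]$ satisfies (PM) with $\delta_n=1$ and $N=\log m$, but its posterior has no Gaussian limit. Mixtures of log-concave priors can nevertheless be treated, because (S) is linear.

**Corollary 2.4 (hierarchical priors).** *Let $\Pi=\int\Pi_\vartheta\,dH(\vartheta)$, with each $\Pi_\vartheta$ log-concave and carried by $\Theta$, and let $0<\delta_n\le1$ satisfy (4). In Theorem 2.2, condition (S) may be replaced by the following. For every $D$ there is $C\ge1$ such that, for large $n$, each $\Pi_\vartheta$ with $\Pi_\vartheta(B(M\varepsilon_n))\ge e^{-DN}$ satisfies (PM) with $C\varepsilon_n$ in place of $\varepsilon_n$.*

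### 2.3 Gaussian white noise and density estimation

In the two models studied by L'Huillier et al. (2023), we need neither a bounded parameter set nor the term $\varepsilon_n^{1+\kappa}$.

**Model (GWN).** Observe $dY=\eta_0dt+n^{-1/2}d\mathbb W$, with $\mathbb B=L^2[0,1]$. For $a\in L^2$, $a\ne0$, let $\psi(\eta)=\langle a,\eta\rangle_2$, $\hat\psi=\int a\,dY$ and $V=\|a\|_2^2$. Put $d(w)=\|w-\eta_0\|_2$.

**Model (D).** Observe $Y_1,\dots,Y_n$ i.i.d. from a density $f_0$ on $[0,1]$. Let $\mathbb B$ be a separable Banach space of bounded Borel functions under the supremum norm, and let $f_\eta=e^\eta/\int e^\eta$. For a bounded Borel function $a$, let $\psi(\eta)=\int af_\eta$, $\hat\psi=n^{-1}\sum_ia(Y_i)$ and $V=\operatorname{Var}_0a(Y_1)>0$. Put $d(w)^2=\int f_0\log(f_0/f_w)$.

In both models, $\ell_n$ is the log-likelihood and (PM) is read as
$$\Pi\big(\eta:d(\eta\pm\delta_na)\le\varepsilon_n\big)\ge e^{-N}\quad\text{for both signs.}\tag{5}$$
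In Model (D), Hoeffding's lemma gives $d(w)\le\|w-\log f_0\|_\infty$. So (5) follows from (PM) in the supremum norm, with $\eta_0=\log f_0$.

**Theorem 2.5.** *In Model (GWN) or (D), let $\alpha_n\le1$ and let $\Pi$ be log-concave. Suppose that (5) holds with $N\ge1$ and $\sqrt m\,\varepsilon_n^2/\delta_n\to0$. In Model (D) suppose also that $\varepsilon_n\to0$. Then the BvM theorem holds.*

For the converse, consider in Model (GWN) the set of truths at which the usual prior mass condition holds:
$$\mathcal F_n(r)=\{f\in L^2:\Pi(\|\eta-f\|_2\le r)\ge e^{-mr^2}\}.$$

**Theorem 2.6 (characterization).** *In Model (GWN), let $\alpha_n\le1$, let $\Pi$ be log-concave, and suppose that $N\to\infty$ and $\mathcal F_n(\varepsilon_n)\neq\emptyset$. The following are equivalent.*

*(a) For every $c\ge1$, the BvM theorem holds under every sequence of truths in $\mathcal F_n(c\varepsilon_n)$.*

*(b) For every $c\ge1$ there are $\delta_n>0$ with $\sqrt m\,\varepsilon_n^2/\delta_n\to0$ such that $\mathcal F_n(c\varepsilon_n)\pm\delta_na\subset\mathcal F_n(7c\varepsilon_n)$ for large $n$.*

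The necessity concerns uniform validity. At an individual truth the BvM theorem can hold under weaker conditions.

### 2.4 Gaussian, Besov and constrained priors

*Gaussian priors.* Let $\Pi$ be centred Gaussian with reproducing kernel Hilbert space $\mathbb H$. Here $\|\cdot\|$ is the norm of $\mathbb B$, in Model (GWN) or (D). The concentration function
$$\varphi_w(r)=-\log\Pi(\|\eta\|\le r)+\tfrac12\inf\{\|h\|_{\mathbb H}^2:\|h-w\|<r\}$$
satisfies $\varphi_w(r)\le-\log\Pi(\|\eta-w\|\le r)\le\varphi_w(r/2)$ (Ghosal and van der Vaart, 2017, Lemma I.28). L'Huillier et al. (2023, Section 2.4) assume $\varphi_{\eta_0}(\varepsilon_n)\le N$, and that some $a_n\in\mathbb H$ satisfy
$$\|a_n-a\|\le\zeta_n,\qquad\|a_n\|_{\mathbb H}\le\sqrt m\,\zeta_n,\qquad\sqrt m\,\varepsilon_n\zeta_n\to0.\tag{6}$$
With $\delta_n=\varepsilon_n/\zeta_n$ this gives $\varphi_{\eta_0\pm\delta_na}(2\varepsilon_n)\le5N$, hence (PM) with radius $4\varepsilon_n$. Theorem 2.5 therefore contains their Gaussian results for linear functionals.

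Conversely, in white noise Anderson's inequality gives $0\in\mathcal F_n(\varepsilon_n)$. Thus (b) implies $\delta_na\in\mathcal F_n(7\varepsilon_n)$, which gives (6) with $\zeta_n=10\varepsilon_n/\delta_n$. So (6) is necessary for (a).

*Penalized wavelet priors.* Let $(\phi_{lk})$ be a continuous orthonormal wavelet basis of $L^2[0,1]$, with $O(2^l)$ functions at level $l$ and $\|\sum_k|\phi_{lk}|\|_\infty\lesssim2^{l/2}$. Define the Hölder-type norms $\|w\|_{(s)}=\sup_{l,k}2^{l(s+1/2)}|\langle w,\phi_{lk}\rangle_2|$. Let $\Pi^0$ be the law of
$$\sum_{l\ge0}\sum_k2^{-l(\gamma+1/2)}\xi_{lk}\phi_{lk},$$
where the $\xi_{lk}$ are i.i.d. with density proportional to $e^{-|x|^p}$, $p\ge1$. Let $d\Pi\propto e^{-\mathrm{pen}_n}d\Pi^0$, for a convex Borel function $\mathrm{pen}_n:C[0,1]\to[0,\infty]$.

**Corollary 2.7.** *Let $\eta_0,a$ be continuous, with $\|\eta_0\|_{(\beta)}$ and $\|a\|_{(\mu)}$ finite for some $0<\beta,\mu\le\gamma$. Put $\theta=1+2\beta+p(\gamma-\beta)$. Suppose either that $\mathrm{pen}_n=0$, or that $\mu<\beta$ and $\mathrm{pen}_n\lesssim m^{1-2\beta/\theta}$ on a fixed $\|\cdot\|_{(s)}$-ball around $\eta_0$, for some $0<s<\beta$. Then (PM) holds in the supremum norm with*
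$$\varepsilon_n\asymp m^{-\beta/\theta},\qquad \varepsilon_n^2/\delta_n\asymp m^{-(\beta+\mu)/\theta}.$$
*Hence the BvM theorem holds in Models (GWN) and (D) if*
$$2\mu>1+p(\gamma-\beta).$$
*It holds in Model (R) if, in addition, $\mathrm{pen}_n=\infty$ off $\Theta$ and $2\kappa\beta>1+p(\gamma-\beta)$.*

For $p=2$ the condition is the known one, $\beta+\mu>\gamma+1/2$. For Laplace priors it allows twice as much oversmoothing. The penalty may destroy both independence and quasi-invariance. For $\beta>1$ and smooth wavelets, examples are a total variation penalty with weight up to $m\varepsilon_n^2$, and a monotonicity constraint when $\eta_0'>0$.

## 3. Construction of Confidence Intervals

Suppose that $\sqrt n(\hat\psi-\psi(\eta_0))\to\mathcal N(0,\Sigma)$ in law, with $\Sigma>0$. In a well-specified model $\Sigma=V$. In Model (R), $\Sigma=E_0[a(X_1)^2\varrho'(Y_1,\eta_0(X_1))^2]$ is the sandwich variance.

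Let $\bar\psi$ be the mean of $\psi(\eta)$ under (1), and let $\mathcal I_n$ be the equal-tailed credible interval of a fixed level. Define
$$\mathcal J_n=\bar\psi+\hat\sigma\sqrt{\alpha_n}\,(\mathcal I_n-\bar\psi),$$
where $\hat\sigma$ is any consistent estimator of $\sqrt{\Sigma/V}$. In well-specified models we take $\hat\sigma=1$, which gives the shift-and-rescale interval of L'Huillier et al. (2023).

The validity of $\mathcal J_n$ requires control of $\bar\psi$ at scale $n^{-1/2}$. When $\alpha_n\to0$, this is finer than the scale $m^{-1/2}$ of the BvM theorem.

**Theorem 3.1.**

*(i) Under the conditions of Theorem 2.3, if $N\ge\log m$, then $\bar\psi-\hat\psi=O_P(b_n)$ with $b_n=\varepsilon_n^2/\delta_n+\varepsilon_n^{1+\kappa}$.*

*(ii) In Model (GWN) or (D), let $\alpha_n\le1$, let $\Pi$ be log-concave, and let (5) hold with $N\ge1$. Then, for every $n$,*
$$E_0|\bar\psi-\hat\psi|\le7b_n,\qquad b_n=\varepsilon_n^2/\delta_n.$$

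*(iii) Under the conditions of (i), or those of Theorem 2.5, suppose that $\sqrt n\,b_n\to0$. Then the coverage of $\mathcal J_n$ tends to the nominal level, and its length is asymptotically that of the Wald interval with variance $\Sigma/n$.*

The order $\varepsilon_n^2/\delta_n$ cannot be improved, even by priors that are not log-concave.

**Theorem 3.2.** *In Model (GWN), suppose that $\eta_0\in\mathcal F_n(\varepsilon_n)$ and $\eta_0+\delta_na\notin\mathcal F_n(7\varepsilon_n)$. Here $\eta_0$, and $\eta_1$ below, may depend on $n$.*

*(i) If $\Pi$ is log-concave, $\alpha_n\le1$ and $N\to\infty$, then some $\eta_1\in\mathcal F_n(8\varepsilon_n)$ satisfies*
$$P_{\eta_1}\big(\bar\psi-\hat\psi\le-3\varepsilon_n^2/\delta_n\big)\to1.$$
*If also $\sqrt n\,\varepsilon_n^2/\delta_n\to\infty$, the coverage of $\mathcal J_n$ under $\eta_1$ tends to zero.*

*(ii) If $\Pi$ is arbitrary, $\alpha_n\le1/2$ and $N\ge1$, then some $\eta_1\in\mathcal F_n(7\varepsilon_n)$ satisfies $E_{\eta_1}\bar\psi-\psi(\eta_1)\le-\varepsilon_n^2/\delta_n$.*

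For the priors of Corollary 2.7 in Models (GWN) and (D), the interval $\mathcal J_n$ is thus efficient whenever
$$n^{1-\theta/(2\beta+2\mu)}\,\alpha_n\to\infty.$$
For $p=2$ we have $\theta=1+2\gamma$. This is the threshold that L'Huillier et al. (2023, Section 3) derived by conjugacy in white noise and observed numerically in density estimation.

## 4. Contraction Rates

The proofs begin by localizing the posterior. We need to do so from prior mass alone, including at $\alpha_n\ge1$. For Gaussian priors, sieves are provided by van der Vaart and van Zanten (2008). For $p$-exponential priors, the entropy bounds of Agapiou, Dashti and Helin (2021) lead to slower rates in density estimation. We therefore prove the two statements required.

**Proposition 4.1.** *Let Assumption 2.1 hold, with $\Pi(B(\varepsilon_n))\ge e^{-N}$ and $N\to\infty$. Suppose that $\Pi$ is log-concave, or that $\alpha_n\le1/(2K^2)$. There are $c,M_0>0$ such that, with probability tending to one,*
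$$\Pi_{\alpha_n}(\|\eta-\eta_0\|>j\varepsilon_n\,|\,Y)\le e^{-cj^2N}\quad\text{for all integers }j\ge M_0.$$

The case of small $\alpha_n$ is the usual fractional posterior argument (Zhang, 2006). It makes the contraction hypothesis of Theorem 2.2 and Corollary 2.4 automatic.

**Proposition 4.2.** *In Model (D), let $\alpha_n\le1$, let $\Pi$ be log-concave, and suppose that $\Pi(d(\eta)\le\varepsilon_n)\ge e^{-N}$ with $N\ge1$. Then, for $d_H(f,g)=\|\sqrt f-\sqrt g\|_2$,*
$$E_0\int d_H(f_\eta,f_0)^2\,d\Pi_{\alpha_n}(\eta|Y)\le8\varepsilon_n^2.$$

## Appendix A. Proofs of Main Results

We drop the index $n$ from $\alpha,\varepsilon,\delta,\lambda$, and write
$$\nu=\Pi_{\alpha}(\cdot|Y),\qquad L=\ell_n-\ell_n(\eta_0),\qquad Z=\int e^{\alpha L}d\Pi,\qquad T=\sqrt m(\psi-\hat\psi).$$
In Model (D), $L$ is the log-likelihood ratio against $f_0$. Constants $C,c$ do not depend on $n$ and may change from line to line.

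### A.1 Contraction rates

Under Assumption 2.1, put $U=L+nR$ and $K_1=K\bar\alpha$. For $\eta,\eta'\in\Theta$ and $\eta_s=\eta+s(\eta'-\eta)$, we have $U(\eta')-U(\eta)=\int_0^1W_{\eta_s}(\eta'-\eta)ds$. Jensen's inequality and (A2) give
$$E_0e^{v\alpha(U(\eta')-U(\eta))}\le e^{K\alpha v^2m\|\eta'-\eta\|^2}\le e^{K_1v^2m\|\eta'-\eta\|^2},\qquad|v|\le2.\tag{7}$$
By (A1), $0\le R(\eta)\le K\|\eta-\eta_0\|^2$. In particular $L\le U$.

Suppose that $\Pi(B(\varepsilon))\ge e^{-N}$, and let $\bar U$ be the mean of $U$ under $\Pi(\cdot|B(\varepsilon))$. By Jensen's inequality, $Z\ge e^{-N-KN+\alpha\bar U}$ and $E_0e^{-\alpha\bar U}\le e^{K_1N}$. Hence
$$P_0(Z\ge e^{-C_0N})\ge1-e^{-N},\qquad C_0=K+K_1+2.\tag{8}$$

**Proof of Proposition 4.1.** Let $\Theta_j=B((j+1)\varepsilon)\setminus B(j\varepsilon)$. By (8) and summation over $j$, it suffices to find $c>0$ such that, for all $j$ above a constant,
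$$P_0\Big(\int_{\Theta_j}e^{\alpha L}d\Pi>2e^{-cj^2N}\Big)\le3e^{-cj^2N}.\tag{9}$$
If $\alpha\le1/(2K^2)$, then (A1) and (7) give $E_0e^{\alpha L(\eta)}\le e^{-j^2N/(2K)}$ on $\Theta_j$, and (9) follows from Markov's inequality.

Now let $\Pi$ be log-concave. Apply Lemma B.3 with $r=\varepsilon$, $k=\lceil j^{3/2}N\rceil$ and $s=j^{3/4}$. This partitions $\Theta_j$ into a set $Q_0$ with $\Pi(Q_0)\le e^{-j^{9/4}N}$, and at most $e^{Cj^{3/2}N}$ nonempty cells $Q$ of diameter at most $Cj^{3/4}\varepsilon$. By (7),
$$E_0\int_{Q_0}e^{\alpha L}d\Pi\le e^{4K_1j^2N-j^{9/4}N}.$$

Choose $\eta_Q\in Q$ in each cell. By (7) with $v=\min\{1,1/(16KK_1)\}$ and a union bound,
$$P_0\Big(\max_Q\alpha U(\eta_Q)>\frac{j^2N}{2K}\Big)\le e^{Cj^{3/2}N-vj^2N/(4K)}.$$
Off this event, (A1) gives
$$\int_{\Theta_j\setminus Q_0}e^{\alpha L}d\Pi\le e^{-j^2N/(2K)}\sum_Q\int_Qe^{\alpha(U(\eta)-U(\eta_Q))}d\Pi(\eta).$$
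By (7), the sum has expectation at most $e^{Cj^{3/2}N}$. Two applications of Markov's inequality now give (9). ∎

**Proof of Proposition 4.2.** We use the Prékopa–Leindler inequality as in Maurey's (1991) proof of Gaussian concentration. We have
$$f_{(\eta+\eta')/2}=\frac{\sqrt{f_\eta f_{\eta'}}}{\int\sqrt{f_\eta f_{\eta'}}},\qquad\int\sqrt{f_\eta f_{\eta'}}\le e^{-d_H(f_\eta,f_{\eta'})^2/2}.$$
Let $A'=\{d(\eta)\le\varepsilon\}$ and $A=\{d_H(f_\eta,f_0)>\varepsilon+x\}$ for $x>0$. Since $d_H(f_\eta,f_0)\le d(\eta)$, all $\eta\in A$ and $\eta'\in A'$ satisfy
$$\alpha L((\eta+\eta')/2)\ge\tfrac12\alpha L(\eta)+\tfrac12\alpha L(\eta')+\tfrac12mx^2.$$
Lemma B.1 yields $\nu(A)\nu(A')\le e^{-mx^2}$.

Put $\xi=-\log\nu(A')$. By Jensen's inequality, $E_0\log Z\le0$ and $E_0\log\int_{A'}e^{\alpha L}d\Pi\ge-2N$. So $E_0\xi\le2N$. Finally,
$$\int(d_H(f_\eta,f_0)-\varepsilon)_+^2\,d\nu\le\int_0^\infty\min(1,e^{\xi-my})\,dy=\frac{\xi+1}m.$$
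The required expectation is therefore at most $2\varepsilon^2+2(2N+1)/m\le8\varepsilon^2$. ∎

### A.2 Bernstein–von Mises results

Let $S(\eta)=\sqrt m\,\big(\dot\psi(\eta-\eta_0)-W_{\eta_0}a/n\big)$. By (A3),
$$|T-S|\le C\sqrt m\,\varepsilon^{1+\kappa}\quad\text{on }B(M\varepsilon).\tag{10}$$
The next lemma takes the place of (2). We write $|\pi|$ for the total mass of a measure $\pi$.

**Lemma A.1.** *Let Assumption 2.1 hold, with $\Pi(B(\varepsilon))\ge e^{-N}$, $N\ge1$ and $\varepsilon\le1$. Fix $M,t_0$, and put $D=4K_1M^2+2C_0+6$. Suppose that (S) holds for all compact $A\subset B(M\varepsilon)$, with $|t|\le t_0$ and $0<\lambda\le1/N$. Let $\omega=\lambda N+|t|\sqrt m\,\varepsilon^{1+\kappa}$. Then there is a random measure $\pi$ on $B(M\varepsilon)\times\Theta$, with first marginal at most $\nu$, such that:*

*(a) $|\pi|\ge\nu(B(M\varepsilon))-e^{-2N}$ with probability at least $1-6e^{-N}$;*

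*(b) $|S(\eta')-S(\eta)+tV|\le C\omega$ for $\pi$-almost all $(\eta,\eta')$;*

*(c) for every measurable $G\ge0$,*
$$\int G(\eta')\,e^{tS(\eta)-t^2V/2}\,d\pi(\eta,\eta')\le e^{C\omega}\int G\,d\nu.$$

**Proof.** *Step 1: a coupling that does not depend on the data.* Let $F$ be the closed set of pairs $(\eta,\eta')\in B(M\varepsilon)\times\Theta$ such that
$$\eta'=\eta-ta/\sqrt m+\lambda h\quad\text{for some }h\in\mathcal H_n.\tag{11}$$
Add an isolated point $\partial$ to $B(M\varepsilon)$. Let $P$ be the probability measure that equals $e^{-\lambda N}\Pi$ on $B(M\varepsilon)$ and puts its remaining mass at $\partial$.

Apply Lemma B.2 to $P$, $\Pi$ and the relation $F\cup(\{\partial\}\times\Theta)$, with error $e^{-DN}$. Its hypothesis is trivial for sets containing $\partial$, and is (S) for the others. Restrict the resulting coupling to $F$ and multiply it by $e^{\lambda N}$. This gives a deterministic measure $\Gamma$ on $F$ whose marginals satisfy
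$$\Gamma_1\le\Pi|_{B(M\varepsilon)},\qquad\Pi(B(M\varepsilon))-|\Gamma|\le e^{1-DN},\qquad\Gamma_2\le e^{\lambda N}\Pi.\tag{12}$$

*Step 2: the criterion at a fixed pair.* Fix $(\eta,\eta')\in F$, with $h$ as in (11). Since $\sqrt m\,\varepsilon=\sqrt N\le N$,
$$S(\eta')-S(\eta)=\sqrt m\,\dot\psi(\eta'-\eta)=-tV+O(\lambda N).\tag{13}$$
Since $m^{-1/2}\le\varepsilon$, the segment $\eta_s$ from $\eta$ to $\eta'$ stays in $B(C\varepsilon)$. Put $\Delta=\int_0^1(W_{\eta_s}a-W_{\eta_0}a)ds$. Then
$$\alpha(L(\eta')-L(\eta))=t\sqrt m\int_0^1\dot R_{\eta_s}a\,ds-\frac{t\sqrt m}nW_{\eta_0}a-m\lambda\int_0^1\dot R_{\eta_s}h\,ds-\frac{t\sqrt m}n\Delta+\lambda\alpha\int_0^1W_{\eta_s}h\,ds.$$
By (A3) and (13), the first two terms add up to $tS(\eta)-t^2V/2+O(\omega)$. By (A1), the third is $O(\lambda N)$. For the last two, (A2) and Jensen's inequality give
$$E_0e^{\pm\alpha\varepsilon^{1-\kappa}\Delta}\le e^{CN},\qquad E_0\exp\Big(\pm\alpha\int_0^1W_{\eta_s}h\,ds\Big)\le e^{K_1N}.$$
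So, off an event of probability at most $4e^{-DN}$, we have $|\Delta|\le Cn\varepsilon^{1+\kappa}$ and the last term is $O(\lambda N)$. In that case
$$\big|\alpha(L(\eta')-L(\eta))-tS(\eta)+t^2V/2\big|\le C\omega.\tag{14}$$

*Step 3: transfer to the posterior.* Let $\pi$ be the measure $Z^{-1}e^{\alpha L(\eta)}d\Gamma(\eta,\eta')$, restricted to the pairs that satisfy (14). Its first marginal is at most $\nu$, and (b) is (13). Claim (c) follows from (14) and the bound on $\Gamma_2$.

By Fubini's theorem, (7), (12) and the Cauchy–Schwarz inequality, the nonnegative variable $Z\,(\nu(B(M\varepsilon))-|\pi|)$ has expectation at most
$$e^{K_1M^2N+1-DN}+2e^{2K_1M^2N-DN/2}\le5e^{-(C_0+3)N}.$$
Markov's inequality and (8) give (a). ∎

**Proof of Theorem 2.2.** By (10), it suffices to treat the law $Q_n$ of $S$ under $\nu$. For each rational $t\ne0$, Lemma A.1 provides measures $\pi^t$ with $\omega\to0$ and $|\pi^t|\to1$ in probability. Every subsequence has a further subsequence along which, almost surely, $|\pi^t|\to1$ for all these $t$. Fix such a subsequence and outcome. The first marginal of each $\pi^t$ then differs from $\nu$ by $o(1)$ in total variation.

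Part (c) with $G=1$ and $t=\pm1$ shows that $(Q_n)$ is tight. Let $Q$ be a limit point, and define the Radon measure $d\tilde Q(x)=e^{x^2/(2V)}dQ(x)$. Let $\chi\ge0$ be continuous with compact support, and apply (c) to $G=\chi(S)e^{S^2/(2V)}$. By (b), uniform continuity and the identity
$$\frac{(x-tV)^2}{2V}+tx-\frac{t^2V}2=\frac{x^2}{2V},$$
we obtain in the limit
$$\int\chi(x-tV)\,d\tilde Q(x)\le\int\chi(x)\,d\tilde Q(x).$$
Replacing $(\chi,t)$ by $(\chi(\cdot-tV),-t)$ gives the reverse inequality. So $\tilde Q$ is invariant under a dense set of translations, and is a multiple of Lebesgue measure. Hence $Q=\mathcal N(0,V)$. ∎

**Proof of Theorem 2.3.** By (PM) and (3) with weight $1/2$, we have $\Pi(B(\varepsilon))\ge e^{-N}$. Proposition 4.1 gives contraction on $B(M\varepsilon)$ for any integer $M\ge M_0$. It remains to check (S).

Let $t\ne0$, $\sigma=\operatorname{sign}(t)$ and $\lambda_0=|t|/(\sqrt m\,\delta)$. Then $\lambda_0N=|t|\sqrt m\,\varepsilon^2/\delta\to0$. Let $A'=\{\eta^*\in\Theta:\|\eta^*-\eta_0+\sigma\delta a\|\le\varepsilon\}$. For $\eta\in B(M\varepsilon)$ and $\eta^*\in A'$,
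$$(1-\lambda_0)\eta+\lambda_0\eta^*=\eta-ta/\sqrt m+\lambda_0h,\qquad h=\eta^*-\eta+\sigma\delta a.$$
Here $\|h\|\le(M+1)\varepsilon$ and $|h|_*\le d_*+|a|_*$. Put $\lambda=(M+1+d_*+|a|_*)\lambda_0$. For compact $A\subset B(M\varepsilon)$, (3) gives
$$\Pi(A-ta/\sqrt m+\lambda\mathcal H_n)\ge\Pi(A)^{1-\lambda_0}\Pi(A')^{\lambda_0}\ge e^{-\lambda N}\Pi(A).$$
Thus (S) holds for every $D$, with
$$\lambda N=C|t|\sqrt m\,\varepsilon^2/\delta.\tag{15}$$
Theorem 2.2 applies. ∎

**Proof of Corollary 2.4.** Fix $t$ and $D$. If $\Pi_\vartheta(B(M\varepsilon))<e^{-DN}$, then (S) holds for $\Pi_\vartheta$ because its right side is negative. For the other $\vartheta$, the preceding argument gives (S) with $\lambda$ a multiple of $\lambda_0$ that does not depend on $\vartheta$. Integrate with respect to $H$. ∎

**Proof of Theorems 2.5 and 3.1(ii).** In Model (D), $L$ is concave on the space of bounded Borel functions. In Model (GWN), define $\int x\,d\mathbb W$ by its series in a fixed orthonormal basis, on the linear subspace where that series converges. Almost surely this subspace contains $\eta_0$ and $a$, and has $\Pi$-measure one by Fubini's theorem. Setting $L=-\infty$ off it makes $L$ concave here too. In both models, $E_0e^{\alpha L(w)}\le1$ and $E_0L(w)\ge-nd(w)^2$.

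Define
$$g(u)=\log\int e^{\alpha L(\eta-ua)}d\Pi(\eta).$$
By Lemma B.1, $g$ is concave. Since $E_0e^{g(u)}\le1$, we have $E_0g(u)_+\le1$. By (5) and Jensen's inequality, $E_0g(\pm\delta)\ge-2N$, so $E_0g(\pm\delta)_-\le2N+1$. Put $\Lambda=\max_\pm\{g(0)-g(\pm\delta)\}$. These bounds and concavity give
$$E_0\Lambda\le4N+3\le7N,\qquad|g(u)-g(0)|\le\Lambda|u|/\delta\quad\text{for }|u|\le\delta.\tag{16}$$

A direct computation gives
$$e^{g(u)-g(0)}=\begin{cases}\displaystyle\int\exp\{mu(\psi(\eta)-\hat\psi)-mu^2V/2\}\,d\nu&\text{in (GWN)},\\[2mm]\displaystyle\int\exp\Big\{-mu\hat\psi-m\log\int f_\eta e^{-ua}\Big\}\,d\nu&\text{in (D)}.\end{cases}\tag{17}$$
Thus $g$ is smooth. In (GWN) this is because a Laplace transform that is finite at all integers is finite everywhere, and in (D) because $a$ is bounded. In both cases
$$g'(0)=m(\bar\psi-\hat\psi).\tag{18}$$
By (16), $|g'(0)|\le\Lambda/\delta$, which proves Theorem 3.1(ii).

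Now suppose $\sqrt m\,\varepsilon^2/\delta=N/(\sqrt m\,\delta)\to0$. For fixed $t$, (16) gives $g(t/\sqrt m)-g(0)=o_P(1)$. In (GWN), (17) then reads $\int e^{tT}d\nu\to e^{t^2V/2}$ in probability.

In (D), let $V_\eta\le\|a\|_\infty^2$ be the variance of $a$ under $f_\eta$. A Taylor expansion in (17), with error $O(m^{-1/2})$ uniformly in $\eta$, gives
$$\int e^{tT-t^2V_\eta/2}\,d\nu\to1\quad\text{in probability.}$$
Using this at $2t$ shows that $\int e^{2tT}d\nu=O_P(1)$. Since $d^2$ is convex, (3) and (5) give $\Pi(d(\eta)\le\varepsilon)\ge e^{-N}$. Also $|V_\eta-V|\le6\|a\|_\infty^2d_H(f_\eta,f_0)$, so Proposition 4.2 gives $\int(V_\eta-V)^2d\nu=o_P(1)$. By Cauchy–Schwarz we may replace $V_\eta$ by $V$, and again $\int e^{tT}d\nu\to e^{t^2V/2}$ in probability.

Convergence in probability of Laplace transforms implies weak convergence in probability (Castillo and Rousseau, 2015, supplement, Lemma 1). ∎

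In Model (GWN), (17) gives $g''(0)=m^2\operatorname{Var}_\nu\psi-mV$. So for every log-concave prior,
$$\operatorname{Var}_\nu T\le V.\tag{19}$$

**Proof of Theorem 2.6.** Under (b), condition (5) holds with radius $7c\varepsilon$ at every truth in $\mathcal F_n(c\varepsilon)$. The bound (16) does not depend on the truth, so the preceding proof gives (a).

Suppose that (b) fails for some $c$. Then there is a constant $C$ such that the inclusion with $\delta=C\sqrt m\,\varepsilon^2$ fails for infinitely many $n$. Otherwise (b) would hold with $C=C_n\to\infty$ slowly. Pass to these $n$, replacing $a$ by $-a$ if necessary. Theorem 3.2(i), proved below, gives truths in $\mathcal F_n(8c\varepsilon)$ under which $|\int T\,d\nu|\ge3c^2/C$ with probability tending to one.

But distributions with bounded variances that converge weakly to $\mathcal N(0,V)$ have means tending to zero. By (19), the BvM theorem fails along these truths. ∎

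**Proof of Corollary 2.7.** Choose $J$ with $2^J\asymp m^{1/\theta}$, and let $\delta=2^{-J(\beta-\mu)}$ and $w=\eta_0\pm\delta a$. For $l\le J$ put
$$x_{lk}=2^{l(\gamma+1/2)}\langle w,\phi_{lk}\rangle_2,\qquad r_l=2^{-(J-l)(\gamma+1)}.$$
For $l>J$ put $x_{lk}=0$ and $r_l=l-J$. Then $|x_{lk}|\lesssim2^{J(\gamma-\beta)}$. Let $A$ be the event that $|\xi_{lk}-x_{lk}|\le r_l$ for all $l,k$. By independence,
$$-\log\Pi^0(A)\lesssim\sum_{l\le J}2^l\big(1+J-l+2^{Jp(\gamma-\beta)}\big)+\sum_{l>J}2^le^{-(l-J)}\lesssim2^{J(\theta-2\beta)}\asymp m2^{-2J\beta}.$$
On $A$,
$$\|\eta-w\|_\infty\lesssim\sum_l2^{-l\gamma}r_l+2^{-J\beta}+\delta2^{-J\mu}\lesssim2^{-J\beta}.$$

In the penalized case we also have $\|\eta-\eta_0\|_{(s)}\lesssim2^{-J(\beta-s)}+\delta\to0$ on $A$. So $\mathrm{pen}_n\lesssim m2^{-2J\beta}$ on $A$ for large $n$. Since $\int e^{-\mathrm{pen}_n}d\Pi^0\le1$, the same bound holds for $-\log\Pi(A)$. This gives (PM) with $\varepsilon=C2^{-J\beta}$. The remaining claims follow from Theorems 2.5 and 2.3. ∎

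### A.3 Credible regions

**Proof of Theorem 3.1(i).** Let $\tau=\sqrt m\,b_n\to0$. Since $b_n\ge\varepsilon^2\ge1/m$, we have $\tau^2\ge1/m$. Choose an integer $M\ge M_0$ with $cM^2\ge2$ in Proposition 4.1.

The proof of (15) applies also to $t=\pm\tau$. So Lemma A.1 gives measures $\pi^\pm$ with $\omega\le C\tau^2$. With probability tending to one, the conclusion of Proposition 4.1 holds and $|\pi^\pm|\ge1-2e^{-2N}\ge1-2m^{-2}$. We work on this event.

Let $\nu^\pm$ be the normalized first marginal of $\pi^\pm$. Part (c) with $G=1$ and Jensen's inequality give
$$\pm\tau\int S\,d\nu^\pm\le\tau^2V/2+C\tau^2-\log|\pi^\pm|\le C\tau^2.$$
By (10), $\pm\int(\psi-\hat\psi)\,d\nu^\pm\le Cb_n$.

By (A3) and Proposition 4.1, the function $\psi-\psi(\eta_0)$ is bounded by a constant both in $L^2(\nu)$ and uniformly on $B(M\varepsilon)$. The measure $|\pi^\pm|\nu^\pm$ is at most $\nu$ and has mass at least $1-2m^{-2}$. Cauchy–Schwarz therefore gives $|\bar\psi-\int\psi\,d\nu^\pm|\le C/m\le Cb_n$. Hence $|\bar\psi-\hat\psi|\le Cb_n$. ∎

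**Proof of Theorem 3.1(iii).** This last step is as in L'Huillier et al. (2023, Section 3). By the BvM theorem, the endpoints of $\mathcal I_n$ are $\hat\psi\pm z\sqrt{V/m}+o_P(m^{-1/2})$, where $z$ is the relevant normal quantile. By (i) or (ii), $\bar\psi=\hat\psi+o_P(n^{-1/2})$. The endpoints of $\mathcal J_n$ are thus $\hat\psi\pm z\sqrt{\Sigma/n}+o_P(n^{-1/2})$. ∎

**Proof of Theorem 3.2.** Use the same Brownian motion for all truths. Put
$$\mathcal L(x)=\sqrt n\int x\,d\mathbb W-\frac n2\|x\|_2^2,\qquad Z_f(A)=\int_Ae^{\alpha\mathcal L(\eta-f)}d\Pi(\eta),\qquad Z_f=Z_f(L^2).$$
Then $g(u)=\log Z_{\eta_0+ua}$. By (18), $g'(u)$ equals $m(\bar\psi-\hat\psi)$ computed from data with truth $\eta_0+ua$. Moreover
$$E Z_f(A)=\int_Ae^{-m(1-\alpha)\|\eta-f\|_2^2/2}\,d\Pi(\eta)\le\Pi(A).\tag{20}$$

*(i)* Divide $[0,\delta]$ into steps of length at most $\varepsilon/\|a\|_2$. Let $u$ be the first grid point with $\eta_1=\eta_0+ua\notin\mathcal F_n(7\varepsilon)$. The previous grid point lies in $\mathcal F_n(7\varepsilon)$, so $\eta_1\in\mathcal F_n(8\varepsilon)$.

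Let $A=\{\|\eta-\eta_1\|_2>7\varepsilon\}$ and $A'=\{\|\eta-\eta_0\|_2\le\varepsilon\}$. For $x\in A-\eta_1$ and $y\in A'-\eta_0$, we have $\|x-y\|_2\ge6\varepsilon$ and
$$\mathcal L\big(\tfrac{x+y}2\big)=\tfrac12\mathcal L(x)+\tfrac12\mathcal L(y)+\tfrac n8\|x-y\|_2^2$$
whenever $\mathcal L(x)$ and $\mathcal L(y)$ are finite. Lemma B.1 gives
$$Z_{(\eta_0+\eta_1)/2}^2\ge e^{9N}Z_{\eta_1}(A)\,Z_{\eta_0}(A').$$

By (20) and Markov's inequality, $Z_{(\eta_0+\eta_1)/2}\le e^{N/2}$ and $Z_{\eta_1}(A^c)\le e^{-48N}$ with probability tending to one. By Jensen's inequality, $\log Z_{\eta_0}(A')$ is at least $-3N/2$ plus a centred Gaussian variable of variance at most $N$. So $Z_{\eta_0}(A')\ge e^{-2N}$ with probability tending to one.

On these events $Z_{\eta_1}(A)\le e^{-6N}$. Hence $g(u)\le-5N$, while $g(0)\ge-2N$. By concavity,
$$g'(u)\le\frac{g(u)-g(0)}u\le-\frac{3N}\delta,$$
which is the first claim. By (19) and Chebyshev's inequality, $\mathcal J_n$ lies within $C/\sqrt n$ of $\bar\psi$. Since $\hat\psi-\psi(\eta_1)=O_P(n^{-1/2})$, the second claim follows.

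*(ii)* Let $\Phi(u)=-Eg(u)$, which is finite by (20) and Jensen's inequality. By (17), $g(u)+mu^2V/2$ is convex and differentiable for any prior. Monotone convergence of difference quotients shows that $\Phi$ is differentiable, with
$$\Phi'(u)=-Eg'(u)=-m\big(E_{\eta_0+ua}\bar\psi-\psi(\eta_0+ua)\big).$$
Jensen's inequality gives $\Phi(0)\le3N/2$. If $\Phi(u)\le5N/2$, then for $f=\eta_0+ua$, (20) gives
$$e^{-5N/2}\le EZ_f\le\Pi(\|\eta-f\|_2\le7\varepsilon)+e^{-49N/4},$$
so $f\in\mathcal F_n(7\varepsilon)$. In particular $\Phi(\delta)>5N/2$.

Let $u^*\in(0,\delta)$ be the first point at which $\Phi=5N/2$. By the mean value theorem, some $u\in(0,u^*)$ has $\Phi'(u)\ge N/\delta$. Take $\eta_1=\eta_0+ua$. ∎

## Appendix B. Ancillary Results

**Lemma B.1 (Prékopa–Leindler).** *Let $\Pi$ be log-concave and $0<\lambda<1$. If Borel functions $F,G,H\ge0$ satisfy $F((1-\lambda)x+\lambda y)\ge G(x)^{1-\lambda}H(y)^\lambda$ for all $x,y$, then*
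$$\int F\,d\Pi\ge\Big(\int G\,d\Pi\Big)^{1-\lambda}\Big(\int H\,d\Pi\Big)^\lambda.$$

**Proof.** By (3), the functions $e^s\Pi(F>e^s)$, $e^s\Pi(G>e^s)$ and $e^s\Pi(H>e^s)$ of $s\in\mathbb R$ satisfy the same hypothesis. Apply the classical Prékopa–Leindler inequality on the line. ∎

**Lemma B.2 (Strassen, 1965, Theorem 11).** *Let $P,Q$ be Borel probability measures on Polish spaces $\mathcal X,\mathcal X'$. Let $F\subset\mathcal X\times\mathcal X'$ be closed and nonempty, and let $e_0\ge0$. Write $F(A)=\{y:(x,y)\in F\text{ for some }x\in A\}$. If $P(A)\le Q(F(A))+e_0$ for every open $A$, then some coupling of $P$ and $Q$ gives $F$ mass at least $1-e_0$.*

By inner regularity, it is enough to check the hypothesis for compact $A$.

The last lemma turns a small ball bound into a sieve. The one-sided use of a random projection is borrowed from Mendelson, Milman and Paouris (2019), who apply it to packings of centroid bodies by ellipsoids.

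**Lemma B.3.** *Let $\Pi$ be log-concave and $\|\cdot\|$ a continuous Hilbert seminorm. Suppose that $\Pi(\|\eta-\eta_0\|\le r)\ge e^{-k}$ for an integer $k\ge1$. For every $s\ge1$, the complement of a set of $\Pi$-measure at most $e^{-sk}$ can be partitioned into at most $e^{22k}$ Borel sets of diameter at most $Csr$, where $C$ is universal.*

**Proof.** Map $(\eta-\eta_0)/r$ into the separable Hilbert space defined by $\|\cdot\|$. Choose a finite-rank orthogonal projection whose error exceeds $1$ with $\Pi$-probability at most $e^{-sk}/2$. It suffices to prove the claim, with exceptional mass $e^{-sk}/2$, for the projected law $P$. This is a log-concave measure on a Euclidean space with $P(|x|\le1)\ge e^{-k}$.

Let $X\sim P$, let $G$ be a standard Gaussian matrix with $k$ rows, and let $\xi\sim\mathcal N(0,I_k)$, all independent. Put
$$q_G(y)=\int e^{-|y-Gx|^2/2}\,dP(x).$$
Given $G$, the vector $GX+\xi$ has density $(2\pi)^{-k/2}q_G$. By Lemma B.1, $q_G(y)^{1/2}\le q_G(0)^{-1/2}q_G(y/2)$. Therefore
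$$E\big[q_G(GX+\xi)^{-1/2}\,\big|\,G\big]=(2\pi)^{-k/2}\int q_G(y)^{1/2}dy\le2^kq_G(0)^{-1/2}.$$
Restricting to the unit ball and using Jensen's inequality,
$$Eq_G(0)^{-1/2}\le e^{k/2}\sup_{|x|\le1}Ee^{|Gx|^2/4}=(2e)^{k/2}.$$

Now define
$$u(x)=Eq_G(Gx+\xi)=\int(2+|x-x'|^2)^{-k/2}dP(x').$$
Jensen's inequality gives $\int u^{-1/2}dP\le(8e)^{k/2}\le e^{2k}$. Hence $P(u<e^{-10k})\le e^{-3k}$.

Let $\rho=e^{11}$, and let $B_x$ be the closed ball of radius $\rho$ around $x$. Then $u(x)\le P(B_x)+e^{-11k}$. So the set
$$\mathcal K=\{x:P(B_x)\ge e^{-11k}\}$$
has $P(\mathcal K^c)\le e^{-3k}$. It is closed, contains $0$, and is convex by (3). Disjoint balls $B_x$ centred in $\mathcal K$ number at most $e^{11k}$, so $\mathcal K$ is covered by $e^{11k}$ balls of radius $2\rho$. The symmetric convex set $\mathcal K'=\mathcal K-\mathcal K\supset\mathcal K$ is thus covered by $e^{22k}$ balls of radius $4\rho$.

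Borell's (1974) lemma states that a symmetric convex set of measure $\vartheta>1/2$ has an $s$-fold dilate whose complement has measure at most $\vartheta((1-\vartheta)/\vartheta)^{(s+1)/2}$. For $\mathcal K'$ we have $(1-\vartheta)/\vartheta\le e^{-2k}$. Hence $P((s\mathcal K')^c)\le e^{-(s+1)k}\le e^{-sk}/2$, and $s\mathcal K'$ is covered by $e^{22k}$ balls of radius $4s\rho$. ∎

## References

S. Agapiou, M. Dashti and T. Helin (2021). Rates of contraction of posterior distributions based on $p$-exponential priors. *Bernoulli* 27.

C. Borell (1974). Convex measures on locally convex spaces. *Ark. Mat.* 12.

V.-E. Brunel (2026). Bernstein–von Mises theorem for log-concave posteriors. arXiv:2602.10256.

I. Castillo (2012). A semiparametric Bernstein–von Mises theorem for Gaussian process priors. *Probab. Theory Related Fields* 152.

I. Castillo and R. Nickl (2014). On the Bernstein–von Mises phenomenon for nonparametric Bayes procedures. *Ann. Statist.* 42.

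I. Castillo and J. Rousseau (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43.

S. Franssen, J. Nguyen and A. van der Vaart (2024). The Bernstein–von Mises theorem for semiparametric mixtures. arXiv:2412.00219.

S. Ghosal and A. van der Vaart (2017). *Fundamentals of Nonparametric Bayesian Inference*. Cambridge University Press.

B. Kleijn and A. van der Vaart (2012). The Bernstein–von Mises theorem under misspecification. *Electron. J. Stat.* 6.

A. L'Huillier, L. Travis, I. Castillo and K. Ray (2023). Semiparametric inference using fractional posteriors. *J. Mach. Learn. Res.* 24.

A. Magra, F. van der Meulen and A. van der Vaart (2026). Semi-parametric Bernstein–von Mises theorem in a parabolic PDE problem. arXiv:2602.00889.

B. Maurey (1991). Some deviation inequalities. *Geom. Funct. Anal.* 1.

R. McCann (1997). A convexity principle for interacting gases. *Adv. Math.* 128.

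S. Mendelson, E. Milman and G. Paouris (2019). Generalized dual Sudakov minoration via dimension-reduction: a program. *Studia Math.* 244.

J. Miller (2021). Asymptotic normality, concentration, and coverage of generalized posteriors. *J. Mach. Learn. Res.* 22.

R. Nickl (2020). Bernstein–von Mises theorems for statistical inverse problems I: Schrödinger equation. *J. Eur. Math. Soc.* 22.

V. Rivoirard and J. Rousseau (2012). Bernstein–von Mises theorem for linear functionals of the density. *Ann. Statist.* 40.

P. Rosa (2026). Semiparametric Bernstein–von Mises theorems from Stein's method. arXiv:2609.37939.

V. Strassen (1965). The existence of probability measures with given marginals. *Ann. Math. Statist.* 36.

A. van der Vaart and H. van Zanten (2008). Rates of contraction of posterior distributions based on Gaussian process priors. *Ann. Statist.* 36.

T. Zhang (2006). From $\varepsilon$-entropy to KL-entropy: analysis of minimum information complexity density estimation. *Ann. Statist.* 34.
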